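\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Noisy integrate-and-fire equation: isolation, classification and accumulation of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the excitatory integrate-and-fire equation can be continued after blow-up as weak solutions in a dilated timescale. Dou, Perthame, Salort and Zhou asked whether their blow-ups can accumulate.

We prove that, for all parameters, blow-ups after the initial time are isolated in the dilated timescale, and that the firing rate is smooth between them. In physical time they can accumulate at a positive time only for the critical connectivity $b=V_F-V_R$. For that value and $V_F<0$ they do: the network can synchronize infinitely often in finite time.

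We also classify all blow-ups. The firing rate follows either a universal $\log\log$ law or a power law indexed by an integer $m\ge3$, and each case occurs. A positive fraction of the neurons fires at once, except when $m$ is odd.
\end{abstract}

\section{Introduction}

A large network of excitatory neurons is described, in the mean-field limit, by the nonlinear noisy leaky integrate-and-fire (NNLIF) equation \cite{BH,CCP}. The density $p(t,v)$ of membrane potentials $v<V_F$ and the firing rate $N(t)$ satisfy
\begin{equation}\label{nif}
\p_tp+\p_v[(-v+bN)p]-a\p_{vv}p=N\delta_{V_R},\qquad p(t,V_F)=0,\qquad N=-a\p_vp(t,V_F).
\end{equation}
Throughout, $a>0$, $b>0$ and $V_R<V_F$. Classical solutions exist as long as $N$ is bounded \cite{CGGS}, and for every $b>0$ some of them blow up \cite{CCP}. Blow-up is interpreted as a partial synchronization of the network. A continuation beyond it was obtained from particle systems in \cite{DIRT}. For activity-dependent noise, continuations were obtained through the change of time $d\tau=N\,dt$ in \cite{DZ,TW,ST}.

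Dou, Perthame, Salort and Zhou \cite{DPSZ} carried out this change of time for \eqref{nif}. With $n(\tau,v)=p(t,v)$ and $Q=1/N$, they arrive at
\begin{equation}\label{Qnif}
\p_\tau n+\p_v[(-vQ+b)n]-aQ\p_{vv}n=\delta_{V_R}-\cS,\qquad MQ=0,\qquad M(\tau):=\int_{V_F}^\infty n(\tau,v)dv,
\end{equation}
for $\tau\ge0$ and $v\in\R$. By a \emph{solution} we mean any triple $(n,Q,\cS)$ such that
\begin{itemize}
\item $n(\tau)$ is a probability density, $\int(v^2n+n^2)dv$ is locally bounded, and $\tau\mapsto\int\psi n\,dv$ is continuous on $[0,\infty)$ for all $\psi\in C_b+L^2$;
\item $Q$ is a non-negative, locally finite measure without atoms, and $\cS(\tau)$ is a probability measure on $[V_F,\infty)$;
\item \eqref{Qnif} holds, the differential equation being tested against $\psi\in C^2_b(\R)$.
\end{itemize}
Every probability density $n^0\in L^2$ with a second moment is the initial value of a solution, obtained as a subsequential limit of random discharge models \cite[Theorems 1.1, 2.3 and Section 5]{DPSZ}.

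This definition says little about what solutions look like. A priori $Q$ is only a measure, and blow-ups could be dense. In \cite[Section 7]{DPSZ} it is asked whether $I_{bl}:=\{M>0\}$ can have infinitely many components in a bounded interval. We answer this question and describe every blow-up.

The \emph{clock} $t(\tau):=Q([0,\tau])$ is the physical time, and $T^*:=t(\infty)$ is the lifespan. We set $\tau_0:=\sup\{\tau:t(\tau)=0\}$. A point $\tau>0$ is \emph{regular} if $Q$ is a smooth positive function near $\tau$, and \emph{singular} otherwise. Each value $t_*>0$ of the clock is taken on a closed interval with ends $\tau_1\le\tau_2\le\infty$. We call $\tau_1$ an \emph{entry point}, and we call $t_*$ a \emph{blow-up time} if $\tau_1$ is singular. If $\tau_2>\tau_1$, the interval is an \emph{avalanche}. Its length is the number of spikes per neuron emitted at the instant $t_*$.

\begin{theorem}[Isolation and accumulation]\label{th:iso}
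(i) For every solution, each compact subset of $(\tau_0,\infty)$ meets finitely many components of the singular set and finitely many components of $I_{bl}$. On $(\tau_0,\infty)$, $Q$ is a continuous function which vanishes exactly on the singular set. At regular points, the boundary conditions in \eqref{nif} hold classically.

(ii) Blow-up times do not accumulate in $(0,T^*)$. If $b\ne V_F-V_R$, they do not accumulate in $(0,\infty)$. If $M(0)=0$ and $bn^0$ is bounded near $V_F$ by a constant less than $1$, then $\tau_0=0$ and they do not accumulate at $0$.

(iii) If $b=V_F-V_R$ and $V_F<0$, there is a bounded $n^0$, compactly supported in $(-\infty,V_F)$, for which every solution has $T^*<\infty$ and infinitely many avalanches of length at least $1/2$.
\end{theorem}

The condition $V_F<0$ means that the leak alone drives a neuron to the threshold. For the second result we attach to an entry point $\tau_1$ the normalized profile $w$, and set
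\[
w(x):=b\,n(\tau_1,V_F-bx),\qquad F(x):=\int_0^x(w-1),\qquad \Delta:=\frac{V_F-V_R}{b}.
\]

\begin{theorem}[Classification]\label{th:class}
Let $t_*>0$ be a blow-up time of a solution. Then $w$ is analytic on $(0,\Delta)$ and, as $h,x\to0^+$, either
\begin{equation}\tag{L}
N(t_*-h)\sim\frac1b\sqrt{\frac{a\log|\log h|}{h}},\qquad w(x)-1\sim\frac1{2\log|\log x|},
\end{equation}
or there are an integer $m\ge3$ and $c_*>0$ such that
\begin{equation}\tag{P$_m$}
N(t_*-h)\sim\frac1m\Big(\frac{am}{b^2c_*}\Big)^{1/m}h^{\frac1m-1},\qquad w(x)-1\sim(-1)^m(m-1)c_*x^{m-2}.
\end{equation}
The length $J:=\tau_2-\tau_1$ is $\inf\{x\in(0,\Delta):F(x)<0\}$, with $\inf\emptyset=\infty$. It is zero exactly in case {\rm(P$_m$)} with $m$ odd. If $J<\infty$, there are an integer $m'\ge2$ and $c_1,c_2>0$ such that
\[
1-w(J+x)\sim c_1x^{m'-2},\qquad N(t_*+h)\sim c_2h^{\frac1{m'}-1}.
\]
\end{theorem}

Thus the minimal jump rule, which defines the physical solutions of \cite{DIRT}, is a consequence of \eqref{Qnif}. The list cannot be shortened, and the initial time has to be excluded in Theorem~\ref{th:iso}.

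\begin{theorem}[Sharpness]\label{th:ex}
Fix any $a,b,V_R,V_F$. Each of the cases {\rm(L)} and {\rm(P$_m$)}, $m\ge3$, is the first blow-up of a solution whose initial value is bounded and compactly supported in $(-\infty,V_F)$. In particular $N$ can blow up without any avalanche. There is also a bounded $n^0$ for which every solution has avalanches at positive times tending to $0$.
\end{theorem}

The closest earlier results concern the supercooled Stefan problem, which is \eqref{nif} without leak and reset. Herrero and Vel\'azquez \cite{HV} analyzed the first singularity of its classical solutions, and the $\log\log$ and power laws originate in their work. Delarue, Nadtochiy and Shkolnikov \cite{DNS} described physical solutions just after any given time, for piecewise monotone data. Munoz \cite{Mu} proved that their singular times do not accumulate at positive times and that the freezing time is $C^1$; see \cite{EKM} for higher dimensions. His argument bounds the number of singular times by the number of oscillations of an earlier profile, in a setting where the front only advances and the critical density is constant. In \eqref{nif} the front can recede, and the leak can lift a local maximum back above the critical density $1/b$. The reset also supplies new mass, and Theorem~\ref{th:iso}(iii) shows that accumulation then becomes possible. Infinitely many blow-ups were obtained in \cite{ST} for a Poissonian model with a refractory period, on an infinite time interval.

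We do not count oscillations. Instead we reduce \eqref{Qnif} to a scalar integral equation for the clock in Section~\ref{sec:front}, and show in Section~\ref{sec:reg} that the density is critical at singular points. The main tool, in Section~\ref{sec:fast}, turns information on the mass missing from the boundary layer into regularity and an equivalent of $Q$. Sections~\ref{sec:before} and~\ref{sec:after} apply it on the two sides of a blow-up, so that isolation and classification are proved together. Theorem~\ref{th:ex} is proved in Section~\ref{sec:ex}, and Theorem~\ref{th:iso}(iii) in Section~\ref{sec:zeno}. Uniqueness of solutions is never used.

\section{The front equation}\label{sec:front}

If $\tau_0=\infty$ there is no blow-up time to study. Otherwise we restart the solution at $\tau_0$, and so we assume $\tau_0=0$. The letters $C,c$ denote positive constants, and $O(r^\infty)$ means $O(r^j)$ for every $j$.

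\subsection{The heat frame}

For $h>0$ let
\[
G(z,h)=\frac{e^{-z^2/4h}}{\sqrt{4\pi h}},\qquad \Psi(z,h)=\int_z^\infty G(\cdot,h),\qquad \Phi(z,h)=\int_z^\infty\Psi(\cdot,h).
\]
These kernels are set to zero for $h\le0$. We write $G_h*$ for the heat semigroup, with $G_0*$ the identity. We have $\Phi(-z,h)=z+\Phi(z,h)$, $\Phi(z,h)=\sqrt h\,\Phi(z/\sqrt h,1)$, and the Mills ratio bounds
\begin{equation}\label{mills}
\Psi(z,h)\le C\sqrt h\,G(z,h)\quad(z\ge-\sqrt h),\qquad \Phi(z,h)\le C(z_-+\sqrt h)\Psi(z,h)\quad(z\in\R).
\end{equation}
Integration along a horizontal half-line, followed by Cauchy's estimate, gives
\begin{equation}\label{cauchy}
|\Psi(z,h)|\le e^{-\operatorname{Re}(z^2)/4h}\quad(\operatorname{Re}z\ge0),\qquad |\p_z^j\Psi(z,h)|\le j!\,(2/z)^je^{-z^2/32h}\quad(z>0).
\end{equation}

We remove the drift as in \cite{CGGS}. Given a \emph{base point} $\tau_*\ge0$, set
\begin{equation}\label{frame}
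\kappa(\tau)=e^{t(\tau_*)-t(\tau)},\quad s=\frac a{2b^2}(\kappa^{-2}-1),\quad \Lambda=\int_{\tau_*}^\tau\kappa^{-1}-\frac{V_F}b(\kappa^{-1}-1),\quad R=\Lambda+\frac\Delta\kappa .
\end{equation}
Let $\tilde n(\tau)$ and $\tilde\cS(\tau)$ be the images of $n(\tau)$ and $\cS(\tau)$ under $v\mapsto x=\Lambda+(V_F-v)/(b\kappa)$. The threshold becomes the \emph{front} $P(\tau):=(\Lambda(\tau),s(\tau))$, the reset potential becomes $R$, and the density $1/b$ becomes $\kappa$. Note that $P(\tau_*)=(0,0)$ and $\kappa=1+O(|s|)$. Changing the base point amounts to a translation and a parabolic dilation. With $C_0=b|V_F|e^{t(\tau_*)}/a$,
\begin{equation}\label{almost}
\Big|\Lambda(\tau)-\Lambda(\sigma)-\int_\sigma^\tau\kappa^{-1}\Big|\le C_0\big(s(\tau)-s(\sigma)\big),\qquad\sigma\le\tau .
\end{equation}

Test \eqref{Qnif} at time $\sigma$ with $(G_{s(\tau)-s(\sigma)}*\varphi)(x)$, where $\varphi\in C_c^\infty$. The chain rule applies because $t$ and $\Lambda$ are continuous and of locally bounded variation. This gives, for $\tau'\le\tau$,
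\begin{equation}\label{duh}
\tilde n(\tau)=G_{s(\tau)-s(\tau')}*\tilde n(\tau')+\int_{\tau'}^\tau G_{s(\tau)-s(\sigma)}*\big(\delta_{R(\sigma)}-\tilde\cS(\sigma)\big)d\sigma .
\end{equation}
We define $u(\cdot,s(\tau)):=\tilde n(\tau)$ for entry points $\tau$.

\begin{lemma}\label{lem:basic}
Let $\tau_1$ be an entry point and $\tau_2$ the other end of its level set.

(i) $M(\tau_1)=0$, and $M(\tau_2)=0$ if $\tau_2<\infty$. Moreover $\cS=\delta_{V_F}$ a.e. on $\{M=0\}$.

(ii) The profile $w$ is locally bounded away from zero on $(0,\infty)$.

(iii) $M(\tau_1+x)=F(x)+(x-\Delta)_+$ for $0\le x\le\tau_2-\tau_1$. If $\tau_2<\infty$, then $\tau_2-\tau_1<\Delta$.
\end{lemma}

\begin{proof}
(i) The continuous function $M$ vanishes on the support of $Q$, which contains these points. Take $\psi\in C_b^2$, zero on $(-\infty,V_F]$ and positive elsewhere. Since $MQ=0$, the function $\int\psi n$ is Lipschitz, with derivative $b\int\psi'n-\int\psi\cS$. It vanishes on $\{M=0\}$, hence so does its derivative a.e. Therefore $\int\psi\cS=0$ a.e. on this set.

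(ii) Take $x_1>\Lambda(\tau_1)$ close to $\Lambda(\tau_1)$. For $\tau\le\tau_1$ near $\tau_1$, we have $\Lambda(\tau)<x_1$ and $\tilde n(\tau)$ has positive mass on $(x_1,\infty)$. By \eqref{duh}, $u$ is a non-negative supersolution of the heat equation in the corresponding half-strip. The strong maximum principle applies.

(iii) With base point $\tau_1$, \eqref{duh} reads
\begin{equation}\label{aval}
\tilde n(\tau_1+x)=w+\ind_{(\Delta,\Delta+x)}-\int_{\tau_1}^{\tau_1+x}\tilde\cS(\sigma)d\sigma .
\end{equation}
The last term has mass $x$ and is supported in $(-\infty,x]$, which gives the formula for $M$. The formula also holds for $\tau_1=0$ if $M(0)=0$.

Suppose $\Delta\le\tau_2-\tau_1<\infty$, and take $\tau_2$ as base point. By (ii) and \eqref{aval}, $\tilde n(\tau_2)\ge1+c$ on some interval $(0,x_0)$. At entry points $\tau_2+r$ with $r\to0^+$, \eqref{duh} yields
\[
0=M\ge(1+c)\Phi(-\Lambda,s)-r-O(s).
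\]
But $\Lambda=r+O(s)$ and $\Phi(-\Lambda,s)\ge\max(\Lambda,c\sqrt s)$, so the right hand side is positive. This is a contradiction.
\end{proof}

\subsection{An integral equation for the clock}

Set $\rho(\tau_1+x)=w(x)$ on each avalanche, and $\rho=1$ elsewhere. On a bounded avalanche, \eqref{aval} and $M(\tau_2)=0$ give $\int_{\tau_1}^{\tau_2}\tilde\cS=\int_{\tau_1}^{\tau_2}\delta_{\Lambda(\sigma)}\rho\,d\sigma$. Hence $\int_0^\tau\rho=\tau$ at entry points, and \eqref{duh} becomes
\begin{equation}\label{rep}
u(x,s)=U(x,s)-\int_0^\infty G\big((x,s)-P(\sigma)\big)\rho(\sigma)d\sigma ,
\end{equation}
where $U=\p_xW$ and
\begin{equation}\label{W}
W(x,s)=\int_{-\infty}^xG_{s-s(0)}*\tilde n(0)+\int_0^\infty\Psi\big(R(\sigma)-x,s-s(\sigma)\big)d\sigma .
\end{equation}
We use \eqref{rep} to define $u$ pointwise. If $\tau$ is an entry point or lies in a bounded avalanche, then $W$ is a smooth solution of the heat equation near $P(\tau)$. Indeed, by Lemma~\ref{lem:basic}(iii), the reset points with nearby values of $s$ stay at a positive distance to the right. Since solutions of the heat equation are analytic in $x$, \eqref{rep} also shows that $w$ is analytic on $(0,\Delta)$.

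Integrating \eqref{rep} over $x<\Lambda(\tau)$, we obtain the \emph{front equation}
\begin{equation}\label{front}
W(P(\tau))+\int_0^\tau\Psi\big(P(\tau)-P(\sigma)\big)\rho(\sigma)d\sigma=\tau\qquad\text{at every entry point }\tau .
\end{equation}
It is a version of the classical integral equation for first passage times \cite{Pe}. The contribution of the recent past to \eqref{front} and \eqref{rep} is measured by
\[
D^\ell(\tau):=\int_{\tau-\ell}^\tau\Psi\big(P(\tau)-P(\sigma)\big)\rho\,d\sigma,\qquad B^\ell(\tau):=\int_{\tau-\ell}^\tau G\big(P(\tau)-P(\sigma)\big)\rho\,d\sigma .
\]
When $s(\tau)-s(\tau-\ell)$ is small, \eqref{mills} and \eqref{almost} give
\begin{equation}\label{DB}
D^\ell(\tau)\le C\sqrt{s(\tau)-s(\tau-\ell)}\;B^\ell(\tau).
\end{equation}

\begin{lemma}\label{lem:trace}
(i) At an entry point $\tau$, $u(P(\tau))$ is the limit of $u(x,s(\tau))$ as $x\downarrow\Lambda(\tau)$, and $B^\tau(\tau)\le U(P(\tau))$. Moreover $\p_xu\ge\p_xU-C_0U$ at time $s(\tau)$ for $\Lambda(\tau)<x<R(\tau)$.

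(ii) In the notation of Lemma~\ref{lem:basic}, $\rho(\tau)\to1$ as $\tau\uparrow\tau_1$, and as $\tau\downarrow\tau_2$ if $\tau_2<\infty$.
\end{lemma}

\begin{proof}
We have $\p_zG\le C_0G$ for $z\ge-C_0h$. So (i) follows from \eqref{almost}, \eqref{rep}, $u\ge0$ and monotone convergence. For (ii), an avalanche $I$ close to $\tau_1$ or $\tau_2$ on the given side is short, and $\rho'\ge-C$ in $I$ by (i). Since $M\ge0$ vanishes at both ends of $I$, the mean of $\rho$ is at least $1$ on initial segments of $I$, and at most $1$ on final segments. Hence $|\rho-1|\le C|I|$.
\end{proof}

\section{Regular and singular points}\label{sec:reg}

\subsection{A regularity criterion}

We first show that a front which is slow at one parabolic scale is smooth.

\begin{proposition}\label{prop:eps}
Let the base point $\tau_*$ be an entry point or the end of a bounded avalanche. There are $\eps_0,h_0,c,C>0$ with the following property. If $\tau$ is an entry point, $|\tau-\tau_*|\le h_0$, $0<h\le h_0$ and
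\[
s(\tau)-s(\tau-\eps_0h)\ge h^2,
\]
then $\tau$ is regular, and $u$ is smooth up to the front near $P(\tau)$ and vanishes on it. The inverse $L$ of $s(\cdot)$ satisfies $L'=\p_xu$ on the front, and $|L''|\le Ch^{-3}$ for $|s-s(\tau)|\le ch^2$.
\end{proposition}

\begin{proof}
Move $P(\tau)$ to the origin and divide $x,\tau,s$ by $h,h,h^2$. Then $C_0$ becomes $C_0h$, and $\kappa$ is close to $1$. Write $\mathcal C_\xi=(-\xi,\xi)\times(-\xi^2,\xi^2)$. In $\mathcal C_1$ we have $0\le u\le U\le K$, with $K$ independent of $\tau$ and $h$, and $u_s-u_{xx}=-\mu$, where $\mu$ is the image of $\rho\,d\sigma$ under $P$. If $s(\infty)<1$ we extend $u$ by zero, and it remains a subsolution.

\noindent\textit{Step 1. Smallness.} For $h_0$ small, the hypothesis and \eqref{almost} show that $u=0$ in $\mathcal C_1\cap\{x<-2\eps_0\}$. They also show that the front stays in $|x|\le2\eps_0$ from time $-1$ until $\tau$. Comparison with a Dirichlet problem gives $u\le CK(x+2\eps_0)_+$ in $\mathcal C_{1/2}$. We choose $\delta$ such that $K\delta$ is small, and $\eps_0=\delta/4$. Then $u\le CK\delta<\kappa/2$ in $\mathcal C_{4\delta}$. By Lemma~\ref{lem:basic}(iii) and $M\ge0$, no avalanche starts in this cylinder. So $\rho=1$ on the arc of the front through the origin in $\mathcal C_{4\delta}$.

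\noindent\textit{Step 2. H\"older estimates.} Let $P\in\mathcal C_\delta$ be on this arc and $\xi\le\delta$. A cutoff function gives
\begin{equation}\label{cut}
\mu(P+\mathcal C_\xi)\le C\xi\sup_{P+\mathcal C_{2\xi}}u\le CK\delta\,\xi .
\end{equation}
By \eqref{almost}, the front therefore crosses $P+\mathcal C_\xi$ from bottom to top, within horizontal distance $\xi/2$ of $P$. It is a graph over the $s$ axis, and the subsolution $u$ vanishes on a fixed proportion of every such cylinder. The usual decay of oscillation yields $\sup_{P+\mathcal C_\xi}u\le C\xi^\alpha$ for some $\alpha\in(0,1)$. Returning to \eqref{cut}, we see that $L$ and the front are $C^{(1+\alpha)/2}$ functions of $s$.

\noindent\textit{Step 3. Bootstrap.} In such a domain $\p_xu$ is H\"older continuous up to the boundary \cite[Chapter IV]{Li}. Integration by parts identifies $\mu$, and gives $L'=\p_xu$ on the front. After flattening the front, each application of the boundary Schauder estimates gains half a derivative for $L$, with uniform bounds on smaller cylinders. Finally $L'>0$ by Hopf's lemma.
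\end{proof}

At a regular point the hypothesis holds for small $h$. So the boundary conditions in \eqref{nif} hold classically there.

\subsection{The density is critical at a singular point}\label{sec:outer}

Let the base point $\tau_*$ be a singular entry point, and put
\[
\theta(r):=-s(\tau_*-r)>0,\qquad y(r):=-\Lambda(\tau_*-r)=r+O(\theta(r)).
\]
In integrals with respect to $\xi$, we write $\rho$ for $\rho(\tau_*-\xi)$. The past up to $\tau_*-r$ acts through
\[
H_r(x,s):=W(x,s)-\tau_*-x+\int_r^{\tau_*}\Psi\big(x+y(\xi),s+\theta(\xi)\big)\rho\,d\xi .
\]
Note that $H_0(x,0)=F(x)$ for $x\ge0$. If $\tau=\tau_*-r+\ell$ is an entry point, with $0\le\ell\le r$, then \eqref{front} and \eqref{rep} read
\begin{equation}\label{split}
D^\ell(\tau)=-H_r(P(\tau))+O(|s(\tau)|),\qquad u(P(\tau))+B^\ell(\tau)=1+\p_xH_r(P(\tau)).
\end{equation}

\begin{proposition}\label{prop:crit}
At a singular entry point, $\theta(r)=o(r^2)$ and $u(P(\tau_*))=\kappa(\tau_*)$.
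\end{proposition}

\begin{proof}
Prop.~\ref{prop:eps} gives $\theta(r)\le Cr^2$. By Lemma~\ref{lem:trace},
\[
g(r):=B^r(\tau_*)=\int_0^rG(y(\xi),\theta(\xi))\rho\,d\xi
\]
is finite, so it tends to $0$. If $\theta(r_j)\ge cr_j^2$ along a sequence $r_j\to0$, the integrand is at least $c'/r_j$ on $[r_j,2r_j]$, which is impossible. Thus $\theta(r)=o(r^2)$.

Fix $r_0$ small. For $\xi\le r_0$, $x\ge-3\xi/4$ and $s\le0$, \eqref{cauchy} gives
\begin{equation}\label{ker}
\big|\p_x^j\Psi(x+y(\xi),s+\theta(\xi))\big|\le j!\,(10/\xi)^j\eta(\xi),\qquad\eta(\xi):=\exp\Big(-\frac{\xi^2}{800\,\theta(\xi)}\Big).
\end{equation}
Define
\[
k(r):=r+r\int_r^{r_0}\frac{\eta(\xi)}{\xi^2}d\xi,\qquad\mathcal B_r:=\{|x|\le3r/2,\ -\theta(r)\le s\le0\}.
\]
Then $k(r)\to0$ and $g(2r)-g(r)\le Ck(r)$. The box $\mathcal B_r$ contains $P([\tau_*-r,\tau_*])$. In it, $H_{2r}$ solves the heat equation and, since $H_{r_0}$ is smooth near the origin,
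\[
r|\p_x^2H_{2r}|+r^2|\p_x^3H_{2r}|\le Ck(r).
\]
Let $\gamma=u(0,0)-1$. By \eqref{split} and \eqref{DB} at $\tau_*$, we have $\p_xH_{2r}(0,0)=\gamma+g(2r)$ and $H_{2r}(0,0)=o(rg(2r))$. Hence, on $\mathcal B_r$,
\begin{equation}\label{exp}
H_{2r}=(\gamma+g(r))x+o(rg(r))+O(rk(r)),\qquad\p_xH_{2r}=\gamma+g(r)+O(k(r)).
\end{equation}
There are entry points $\tau_*-r$ with $r\to0^+$. At these points, \eqref{split} and \eqref{exp} give $D^r=\gamma r+o(r)$, while \eqref{DB} and $B^r\le U$ give $D^r=o(r)$. So $\gamma=0$.
\end{proof}

\section{Fast fronts}\label{sec:fast}

\subsection{An observation on travelling waves}

Suppose $\kappa=\rho=1$, $\Lambda=\tau$ and $s=q\tau$. The corresponding density is $1-e^{-(x-\Lambda)/q}$, so a mass $q$ is missing from its boundary layer. This is the quantity measured by $D$, since
\begin{equation}\label{tw}
\int_0^\infty\Psi(z,qz)dz=q .
\end{equation}
Similarly, $B$ is the height of the layer. We therefore expect $s'\approx D$ for any fast front. At a singular point the density is already critical on the front, so the height is small, and by \eqref{DB} the missing mass is much smaller still. The next two results make both statements precise.

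\subsection{From the missing mass to the clock}

\begin{lemma}\label{lem:clock}
Let $c_0=\Psi(3,1)/3$, $\ell>0$ and $\sigma<\tau$. Assume that $\rho,\kappa\ge1/2$ on $[\sigma-\ell,\tau]$ and $C_0^2(s(\tau)-s(\sigma-\ell))\le1$. If $D^\ell\le c_0\ell$ at every entry point of $(\sigma,\tau]$, then
\[
s(\tau)-s(\sigma)\le\ell(\tau-\sigma+\ell).
\]
\end{lemma}

\begin{proof}
Otherwise $\xi\mapsto s(\xi)-\ell\xi$ attains its maximum over $[\sigma-\ell,\tau]$ at some $\tau'>\sigma$. Then $h:=s(\tau')-s(\tau'-z)\ge\ell z$ for $0<z\le\ell$. So $\tau'$ is an entry point, and $\Lambda(\tau')-\Lambda(\tau'-z)\le2z+C_0h\le3\sqrt h$. It follows that $D^\ell(\tau')\ge\ell\,\Psi(3,1)/2$, a contradiction.
\end{proof}

By Lemma~\ref{lem:trace}(ii), the assumptions on $\rho$, $\kappa$ and $s$ hold just before and just after any level set of the clock, if its nearest end is the base point.

\begin{proposition}\label{prop:fast}
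Let the base point $\tau_*>0$ be an entry point and $\tau=\tau_*-r$, or let it be the right end of a bounded level set and $\tau=\tau_*+r$. Let $q(r)=o(r)$ be positive and regularly varying as $r\to0^+$. Assume that $|s(\tau)|\le Crq(r)$ and that, along entry points $\tau$,
\begin{equation}\label{hyp}
D^r(\tau)\sim q(r),\qquad u(P(\tau))-\kappa(\tau)+B^r(\tau)\le Cq(r)/r .
\end{equation}
Then $\tau$ is regular for all small $r>0$, and $s'(\tau)\sim q(r)$.
\end{proposition}

\begin{proof}
\textit{Step 1. Regularity.} At a singular entry point, Prop.~\ref{prop:crit} and \eqref{hyp} give $B^r\le Cq/r$. Then \eqref{DB} gives $D^r\le C\sqrt{rq}\,q/r=o(q)$, which contradicts \eqref{hyp} for small $r$. Every avalanche starts at a singular entry point. So for small $r$ there is no avalanche, every $\tau$ is regular, and $\rho=1$.

\noindent\textit{Step 2. Compactness.} We have
\begin{equation}\label{growth}
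s(\tau)-s(\tau-z)\le Cq(r)(z+q(r)),\qquad0\le z\le r .
\end{equation}
For $z\le r/2$ this is Lemma~\ref{lem:clock} with $\ell=Cq(r)$. For $z\ge r/2$ it follows from the bound on $|s|$.

Take $r_j\to0$, with corresponding points $\tau_j$, and put
\[
q_j=q(r_j),\qquad f_j(\zeta)=q_j^{-2}\big(s(\tau_j+q_j\zeta)-s(\tau_j)\big).
\]
By Helly's theorem, a subsequence converges pointwise to a non-decreasing $f$. Suppose $\zeta_j\to\zeta$ and $f_j(\zeta_j)\to\omega$ along a further subsequence. By \eqref{almost} and \eqref{growth}, $q_j^{-1}D^r(\tau_j+q_j\zeta_j)$ is the integral of
\[
\Psi\big((1+o(1))z+o(1),\,f_j(\zeta_j)-f_j(\zeta_j-z)\big)\le Ce^{-cz}
\]
over an interval of values of $z$ which exhausts $(0,\infty)$. Hence $\int_0^\infty\Psi(z,\omega-f(\zeta-z))dz=1$. This equation has at most one solution $\omega$, and the choice $\zeta_j=\zeta$ shows that it is $f(\zeta)$. So the convergence is locally uniform. The limit belongs to the set $\mathcal K$ of continuous non-decreasing functions satisfying $f(0)=0$, $f(\zeta)-f(\zeta-z)\le C(z+1)$ for $z\ge0$, and
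\begin{equation}\label{lim}
\int_0^\infty\Psi\big(z,f(\zeta)-f(\zeta-z)\big)dz=1,\qquad\zeta\in\R .
\end{equation}
The same argument shows that $\mathcal K$ is compact for locally uniform convergence.

\noindent\textit{Step 3. The set $\mathcal K$ contains only the identity.} Fix $h>0$ and let $f\in\mathcal K$ maximize $f(h)$. Since $f(\cdot-z)-f(-z)\in\mathcal K$, we have $f(h)-f(h-z)\ge f(0)-f(-z)$. Comparing \eqref{lim} at $h$ and at $0$ forces equality for all $z>0$. So $f(\zeta)-\lambda\zeta$ is periodic on $(-\infty,0]$, where $\lambda=f(h)/h$. By \eqref{lim} and \eqref{tw}, a maximum point of this function gives $\lambda\le1$, and a minimum point gives $\lambda\ge1$. Thus $\max_{\mathcal K}f(h)=h$. In the same way $\min_{\mathcal K}f(h)=h$. By translation invariance, $\mathcal K$ contains only the identity.

\noindent\textit{Step 4. Derivatives.} For large $j$, Prop.~\ref{prop:eps} now applies at $\tau_j$ with $h=\eps_0q_j/2$. So the functions $f_j^{-1}$ have bounded second derivatives on a fixed neighborhood of $0$. They converge to the identity, hence $f_j'(0)=s'(\tau_j)/q_j\to1$.
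\end{proof}

\section{Before a blow-up}\label{sec:before}

We keep the notation of Section~\ref{sec:outer}.

\begin{proposition}\label{prop:before}
Let $\tau_*$ be a singular entry point. Then $\tau_*-r$ is regular for small $r>0$. Moreover, either
\[
\theta'(r)\sim\frac r{2\log|\log r|},\qquad w(x)-1\sim\frac1{2\log|\log x|},
\]
or $\theta'(r)\sim c_*r^{m-1}$ and $w(x)-1\sim(-1)^m(m-1)c_*x^{m-2}$ for some integer $m\ge3$ and some $c_*>0$.
\end{proposition}

The proof relies on a unique continuation property, which is proved in Section~\ref{sec:flat}.

\begin{lemma}\label{lem:flat}
One cannot have both $\theta(r)=O(r^\infty)$ and $F(x)=O(x^\infty)$.
\end{lemma}

\subsection{Proof of Prop.~\ref{prop:before}}

\textit{Step 1. A dichotomy.} By \eqref{split}, $D^r\le\sup_{\mathcal B_r}|H_{2r}|+C\theta(r)=o(r)$ at the entry points of $[\tau_*-r,\tau_*]$. Apply Lemma~\ref{lem:clock} with $c_0\ell$ equal to this bound, and absorb the term $Cr\theta(r)$. We find
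\begin{equation}\label{thetaH}
\theta(r)\le Cr\sup_{\mathcal B_r}|H_{2r}|\le Cr^2(g(r)+k(r)).
\end{equation}
Therefore $\eta\le e^{-c/(g+k)}=o(g+k)$. Let a dot denote the derivative in $\lambda=|\log r|$. By \eqref{ker} and the definition of $k$,
\[
|\dot g|\le C\eta,\qquad\dot k=-k+\eta .
\]
We now argue as in the Merle--Zaag lemma \cite{MZ}. The ratio $\phi=k/(g+k)\in(0,1)$ satisfies $\dot\phi=-\phi(1-\phi)+o(1)$. So it tends either to $0$ or to $1$.

\noindent\textit{Step 2. The case $\phi\to0$.} Here $k=o(g)$ and $\dot g=o(g)$, so $g$ is slowly varying. By \eqref{split}, \eqref{exp} and \eqref{thetaH}, Prop.~\ref{prop:fast} applies with $q(r)=rg(r)$. Hence $\theta'\sim rg$ and $\theta\sim r^2g/2$. It follows that
\[
-\dot g=rG(y(r),\theta(r))=\exp\Big(-\frac{1+o(1)}{2g}\Big).
\]
For any $\delta\in(0,1)$, the derivative in $\lambda$ of $e^{(1+\delta)/2g}$ thus tends to $\infty$, and that of $e^{(1-\delta)/2g}$ tends to $0$. So $g\sim1/(2\log\lambda)$. Finally
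\[
w(x)-1=\p_xH_{2x}(x,0)-\int_0^{2x}G(x+y(\xi),\theta(\xi))\rho\,d\xi .
\]
The first term is equivalent to $g(x)$ by \eqref{exp}, and the second is $O(e^{-c/g(x)})$.

\noindent\textit{Step 3. The case $\phi\to1$.} Here $\dot k=-(1+o(1))k$. So $g+k\le\sqrt r$ for small $r$, and $\eta(r)=O(r^\infty)$. By \eqref{ker}, each derivative of $H_{2r}$ is bounded on $\mathcal B_r$ uniformly in $r$, the function $F$ is smooth up to $x=0$, and
\[
\p_x^jH_{2r}(0,0)=F^{(j)}(0)+O(r^\infty).
\]
We know that $F(0)=F'(0)=0$. Suppose $F(x)=\alpha x^{m-1}+O(x^m)$ for some $m\ge3$ and $\alpha\in\R$. Since $H_{2r}$ solves the heat equation and $s=o(r^2)$ on $\mathcal B_r$, Taylor's formula gives there
\[
H_{2r}=\alpha x^{m-1}+o(r^{m-1}),\qquad\p_xH_{2r}=O(r^{m-2}).
\]
Then $\theta(r)=O(r^m)$ by \eqref{thetaH}. By Lemma~\ref{lem:flat}, we can therefore choose $m$ with $\alpha\neq0$. Now \eqref{split} gives $D^r(\tau_*-r)\sim c_*r^{m-1}$ along entry points, where $c_*=(-1)^m\alpha$. Since $D^r\ge0$, we have $c_*>0$. Prop.~\ref{prop:fast} applies with $q(r)=c_*r^{m-1}$. \qed

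\subsection{Proof of Lemma~\ref{lem:flat}}\label{sec:flat}

Assume that both estimates hold. Let $\Omega=\{\zeta\in\mathbb C:|\arg\zeta|<\pi/4,\ 0<|\zeta|<x_0\}$ with $x_0$ small. For small $r\ge0$ and $-\theta(r)\le s\le0$, the functions
\[
F_{r,s}(\zeta):=H_r(\zeta-y(r),s)
\]
are holomorphic and uniformly bounded in $\Omega$. Indeed $W$ is analytic in $x$, and the integrand has the form $\Psi(\zeta+z,h)$ with $z\ge-C_0h$. For $z\ge0$ it is bounded by \eqref{cauchy}. For $-C_0h\le z<0$ we use in addition $|G(\zeta+z,h)|\le Ch^{-1/2}$.

\noindent\textit{Step 1. $F$ vanishes near $0$.} We have $\eta(\xi)\le Ce^{-\xi^{-3}}$, so \eqref{ker} gives $|F^{(j)}|\le j!\,C^jj^{j/3}$ on $[0,x_0]$ for $j\ge1$. All derivatives of $F$ vanish at $0$, and therefore
\[
|F(x)|\le\inf_{j\ge1}(Cx)^jj^{j/3}\le Ce^{-cx^{-3}}.
\]
The function $F_{0,0}(z^{-1/2})$ is bounded and holomorphic in a right half-plane, and it decays faster than every exponential on the real axis. By the Phragm\'en--Lindel\"of principle it is zero.

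\noindent\textit{Step 2. Propagation of smallness.} Fix $r>0$ small, and write $\theta=\theta(r)$ and $\delta=\theta^{1/4}=o(r)$. By Step 1, for real $\zeta\in[x_0/3,x_0/2]$,
\[
|F_{r,0}(\zeta)|=\int_0^r\Psi\big(\zeta-y(r)+y(\xi),\theta(\xi)\big)\rho\,d\xi\le e^{-c/\theta}.
\]
The harmonic measure of this segment in $\Omega$ is at least $c|\zeta|^2$ when $|\arg\zeta|\le\pi/6$ and $|\zeta|\le x_0/4$, by Hopf's lemma in the variable $\zeta^2$. The two-constants theorem \cite{Ra} gives $|F_{r,0}(\zeta)|\le Ce^{-c|\zeta|^2/\theta}$ at these points. For real $\zeta\in[\delta,x_0/8]$, Cauchy's estimates on discs of radius $\delta/2$ then give
\[
|F_{r,0}|+|F_{r,0}''|\le C\delta^{-2}e^{-c/\sqrt\theta}\le C\theta,\qquad|F_{r,s}^{(4)}|\le C\delta^{-4}=C/\theta .
\]
By the heat equation and Taylor's formula in $s$, we get $|F_{r,s}(\zeta)|\le C\theta$ for $-\theta\le s\le0$.

\noindent\textit{Step 3. Iteration.} For $\tau\in[\tau_*-r+3\delta,\tau_*]$ we have $\Lambda(\tau)+y(r)\in[\delta,x_0/8]$. By Step 2 and \eqref{split}, $D^{3\delta}\le C\theta$ at the entry points of this interval. Lemma~\ref{lem:clock} with $\ell=C\theta/c_0$ yields, for all small $r$,
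\[
\theta\big(r-3\theta(r)^{1/4}\big)\le Cr\theta(r)\le\theta(r)/16 .
\]
Iterating, we find that $\theta$ vanishes at $r-6\theta(r)^{1/4}>0$. This is impossible because $\tau_*$ is an entry point. \qed

\section{After a blow-up}\label{sec:after}

\subsection{Proof of Theorem~\ref{th:class}}

We have $s'=ab^{-2}\kappa^{-2}Q$ and $s\sim ab^{-2}(t-t_*)$. So Prop.~\ref{prop:before} gives the alternative between (L) and (P$_m$). If $J=\infty$, then $F\ge0$ on $(0,\Delta)$ by Lemma~\ref{lem:basic}(iii), and the formula for $J$ holds.

Assume $J<\infty$, so that $J<\Delta$. We shall prove that $\tau_2+r$ is regular for small $r>0$, and that
\begin{equation}\label{after}
1-w(J+x)\sim c_1x^{m'-2},\qquad s'(\tau_2+r)\sim c\,r^{m'-1}
\end{equation}
for some integer $m'\ge2$. Since $F\ge0$ on $[0,J]$ and $F(J)=0$, this implies all the remaining statements.

Take $\tau_2$ as base point and as initial time. For small $x>0$ we have $\tilde n(\tau_2,x)=w(J+x)$. The limit $\nu:=w(J^+)$ belongs to $(0,1]$. Put $F_+(x)=\int_0^{x_+}(\tilde n(\tau_2)-1)$. Near the origin, the reset contributes $O(s)$ to $W$ and $U$. So at entry points $\tau=\tau_2+r$, equations \eqref{front} and \eqref{rep} give
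\begin{equation}\label{fwd}
\Phi(P)+D^r=-(G_s*F_+)(\Lambda)+O(s),\qquad u(P)+B^r=(G_s*\tilde n(\tau_2))(\Lambda)+O(s).
\end{equation}
We write $s[r]$ for $s(\tau_2+r)$.

\noindent\textit{Step 1. An upper bound for the clock.} Suppose $F_+(x)\ge-\lambda x^j$ for small $x>0$, with $\lambda\ge0$ and $j\ge2$. Then \eqref{fwd} gives $\Phi(P)+D^r\le C(\lambda r^j+s)$. When $r=O(\sqrt s)$ we have $\Phi(P)\ge c\sqrt s$, so necessarily $s=o(r^2)$. This holds along entry points, hence for all $r\to0^+$. Lemma~\ref{lem:clock} now gives
\[
s[r]-s[r/2]\le Cr(\lambda r^j+s[r]).
\]
Summing over dyadic scales and absorbing $Crs[r]$, we obtain $s[r]\le C\lambda r^{j+1}$. Since $s[r]>0$, the value $\lambda=0$ is excluded. In other words, $F_+$ takes negative values arbitrarily close to $0$.

\noindent\textit{Step 2. The case $\nu=1$.} If $J=0$, Step 1 shows that we are in case (P$_m$) with $m$ odd. If $J>0$, then $w-1$ is analytic at $J$ and not identically zero. In both cases Step 1 gives $F_+'(x)\sim-c_1x^{m'-2}$ with $c_1>0$ and $m'\ge3$, and then $s[r]=O(r^{m'})$. Hence $\Phi(P)=O(r^\infty)$, and \eqref{fwd} gives \eqref{hyp} with $q(r)=c_1r^{m'-1}/(m'-1)$. Prop.~\ref{prop:fast} proves the claim.

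\noindent\textit{Step 3. The case $\nu<1$.} By \eqref{fwd}, $u(P)\le\nu+o(1)<\kappa$. By Prop.~\ref{prop:crit}, all entry points $\tau_2+r$ with small $r$ are regular, so there is no avalanche there and $\rho=1$. The first equation in \eqref{fwd} becomes
\[
\nu\Phi(P)+D^r=(1-\nu)r+o(r+\sqrt s).
\]
As $\nu>0$, this implies $s[r]=O(r^2)$. Let $\lambda_-$ and $\lambda_+$ be the lower and upper limits of $s[r]/r^2$. The function
\[
E(\lambda)=\nu\Phi(1,\lambda)+\int_0^1\Psi\big(1-z,\lambda(1-z^2)\big)dz
\]
is continuous and strictly increasing, with $E(0)=0$. Along a sequence realizing $\lambda_+$, we have $s[r]-s[zr]\ge r^2(\lambda_+(1-z^2)+o(1))$, so $E(\lambda_+)\le1-\nu$. Similarly $E(\lambda_-)\ge1-\nu$. Thus $s[r]\sim\lambda r^2$, where $E(\lambda)=1-\nu$. Apply Prop.~\ref{prop:eps} with $h$ a small multiple of $r$. As in Step 4 of Prop.~\ref{prop:fast}, we get $s'\sim2\lambda r$. This is \eqref{after} with $m'=2$. \qed

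\subsection{Proof of Theorem~\ref{th:iso}(i) and (ii)}

Every singular point belongs to the level set of a blow-up time. We have shown that such a level set is preceded by an interval of regular points, and followed by one if it is bounded. Moreover $Q$ tends to $0$ at its ends. By compactness, this proves the statements on the singular set and on $Q$. It also excludes accumulation in $(0,T^*)$.

The set $I_{bl}$ is contained in the union of the avalanches. So it suffices to show that $M$ has finitely many zeros in each of them. By Lemma~\ref{lem:basic} and Theorem~\ref{th:class}, $M(\tau_1+x)$ is positive for small $x>0$, analytic for $0<x<\Delta$, and strictly increasing for $x\ge\Delta$. It remains to check that $w>1$ just to the left of $\Delta$. With base point $\tau_1$, write
\[
w(x)=V(x)+\int_0^rG\big(x-R(\tau_1-\xi),\theta(\xi)\big)d\xi,\qquad R(\tau_1-\xi)=\Delta-\xi+O(\theta(\xi)),
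\]
where $V$ is continuous near $\Delta$. For $x>\Delta$ the integral is at most $Cg(r)$. So $V(\Delta)>0$ for small $r$, by Lemma~\ref{lem:basic}(ii). For $x=\Delta-z$ with $z\to0^+$, keep only the range $|\xi-z|\le K\sqrt{\theta(z)}$, where $\theta(\xi)\sim\theta(z)$ by Prop.~\ref{prop:before}. Letting $K\to\infty$ shows that the lower limit of the integral is at least $1$. This proves (i).

If $b<V_F-V_R$, then $T^*=\infty$ by \cite[Theorem 6.4]{DPSZ}, whose proof uses only the weak formulation. Let $b>V_F-V_R$, that is $\Delta<1$, and let $T^*<\infty$. If there were entry points $\tau\to\infty$, then $u\le U$ would give
\[
1\le\int_{\Lambda(\tau)}^\infty U(x,s(\tau))dx=o(1)+\int_0^\tau\Psi\big(\Lambda(\tau)-R(\tau-z),s(\tau)-s(\tau-z)\big)dz .
\]
The first argument of $\Psi$ is at least $cz-C$ and tends to $(z-\Delta)/\kappa(\infty)$. The second is bounded and tends to $0$. So the right hand side tends to $\Delta<1$, a contradiction. Hence $T^*$ is reached at a finite $\tau$, and (i) excludes accumulation at $T^*$.

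Under the last hypothesis of (ii), $\tau_0=0$ by the formula in Lemma~\ref{lem:basic}(iii) and $M\ge0$. Also $U<\kappa$ near $P(0)$. By Prop.~\ref{prop:crit}, no singular entry point lies near $0$. \qed

\section{All blow-up types occur}\label{sec:ex}

We prove Theorem~\ref{th:ex}. The base point is $0$, and we prescribe $u^0(x)=bn^0(V_F-bx)$. We describe $u^0$ on $(0,x_1)$, where $x_1<\min(1,\Delta)$ is small and fixed. The rest of the unit mass is spread uniformly on $[1,2]$. In this section, $o(1)$ refers to $\delta\to0$.

\subsection{Accumulation at the initial time and the $\log\log$ law}

Let $K=4/\Psi(3,1)$. Suppose $\tau_0=0$ and $u^0\ge K$ on $[\delta,2\delta]$, with $\delta$ small. Let $\tau$ be the first point at which $\tau=3\delta$ or $s(\tau)=\delta^2$. In both cases $2\delta-\Lambda(\tau)\le3\sqrt{s(\tau)}$, so $W(P(\tau))\ge4\delta>\tau$. By \eqref{front}, $\tau$ is not an entry point. Hence an avalanche starts at some $\tau_1\in(0,3\delta]$ with $0<s(\tau_1)\le\delta^2$.

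Take first $u^0=K\sum_j\ind_{[\delta_j,2\delta_j]}$, with $\delta_1$ small and $\delta_{j+1}=\delta_j/(4K)$. Since $\int_0^{\delta_j}u^0<\delta_j$, we have $\tau_0=0$. So avalanches occur at positive times tending to $0$. A similar observation for the Stefan problem is made in \cite[Section 3]{BlH}.

Take next $u^0=Ke^{(C_0+1)x}\ind_{(\delta,x_1)}$. By Theorem~\ref{th:iso}(ii) there is a first blow-up, and it satisfies $\tau_1\le3\delta$ and $s(\tau_1)\le\delta^2$. On $(-\infty,x_1)$ we have $\p_xu^0\ge(C_0+1)u^0$ in the sense of measures. At $P(\tau_1)$ it follows that
\[
\p_xU-C_0U\ge U-o(1)\ge\kappa-o(1)>0 .
\]
By Lemma~\ref{lem:trace}, $w'\ge c>0$ near $0^+$. This excludes every (P$_m$), so the blow-up is of type (L).

\subsection{The power laws}

Fix $m\ge3$. We tune $m-1$ parameters so that a blow-up of type (P$_m$) occurs at $\tau=\delta$. For $\gamma=(\gamma_0,\dots,\gamma_{m-2})$ with $\sum|\gamma_j|\le1/2$, and with $\gamma_{m-1}:=1$, let
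\[
\Pi(x)=-\sum_{j=0}^{m-1}\gamma_j\delta^{m-1-j}(\delta-x)^j .
\]
For small $x_1$ and $\delta$ we have $|\Pi'|\le1/2$ on $[-x_1,x_1]$. There $x+\Pi(x)$ has a single zero $x_\gamma$, and $0<x_\gamma\le3\delta^{m-1}$. We take $u^0=(1+\Pi')\ind_{(x_\gamma,x_1)}$.

\noindent\textit{Step 1. Truncated clocks.} Let $r_i=2^{-i}\delta$ and $I_i=[\delta-r_i,\delta-r_{i+1}]$. Given a continuous non-decreasing $s$ with $s(0)=0$, define $\hat s$ on $[0,\delta]$ by $\hat s(0)=0$ and
\[
\hat s(\tau)-\hat s(\delta-r_i)=\min\big(s(\tau)-s(\delta-r_i),\,r_i^{m-1/2}\big),\qquad\tau\in I_i .
\]
The map $s\mapsto\hat s$ is continuous for the uniform norm, and $\hat s(\delta)-\hat s(\delta-r)\le Cr^{m-1/2}$. Define $\hat\kappa,\hat\Lambda,\hat P,\hat W$ from $\hat s$ by \eqref{frame} and \eqref{W}, with $\sigma$ restricted to $[0,\delta]$. Set
\[
\hat H_r(x,s)=\hat W(x,s)-\delta-\hat\kappa(\delta)\big(x-\hat\Lambda(\delta)\big)+\int_0^{\delta-r}\Psi\big((x,s)-\hat P(\sigma)\big)d\sigma .
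\]
For $|x|\le2\delta$ and $0\le s\le\hat s(\delta)$,
\begin{equation}\label{Hd}
\hat H_\delta=G_s*\Pi+X+O(\delta^{m-1/2}),\qquad X:=G_s*\big[(x+\Pi)_-\ind_{(-x_1,x_\gamma)}\big],
\end{equation}
and each derivative of the error obeys the same bound. The term $X$ and its derivatives are $O(\delta^\infty)$ for $x\ge\delta/5$. By \eqref{cauchy}, the integrand at $\sigma=\delta-\xi$ and its derivatives are $O(\xi^\infty)$ for $x\ge\hat\Lambda(\delta)-3\xi/4$. Therefore
\begin{equation}\label{Theta}
\Theta_j(\gamma,s):=\frac{(-1)^{j+1}}{j!}\,\delta^{j+1-m}\,\p_x^j\hat H_0(\hat P(\delta))=\gamma_j+o(1),\qquad0\le j\le m-1,
\end{equation}
where the derivatives are taken from the right. The error is uniform in $\gamma$ and in the clock $s$, and $\Theta_j$ is continuous in both.

\noindent\textit{Step 2. Choice of the parameters.} Consider the random discharge model on the whole line,
\[
\p_tp+\p_v[(-v+bN)p]-a\p_{vv}p=N\delta_{V_R}-\eps^{-1}\ind_{v>V_F}\,p,\qquad N=\eps^{-1}\int_{V_F}^\infty p .
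\]
For fixed $\eps$, $N$ is a bounded linear functional of $p\in L^1$. The mild formulation and Gronwall's lemma show that $N$ depends continuously on $\gamma$. The function $\int_0^tN$ is strictly increasing, and it is unbounded by \cite[Theorem 2.2]{DPSZ}. So its inverse, and the associated clock $s_{\eps,\gamma}$, also depend continuously on $\gamma$.

By \eqref{Theta} and Brouwer's theorem, the map $\gamma\mapsto(\gamma_j-\Theta_j(\gamma,s_{\eps,\gamma}))_{j\le m-2}$ has a fixed point $\gamma^\eps$. The bounds of \cite[Theorem 2.2]{DPSZ} depend on the initial value only through its second moment and its $L^2$ norm. So the passage to the limit in \cite[Section 5]{DPSZ} applies along a subsequence on which $\gamma^\eps$ converges, and the clocks converge uniformly on $[0,\delta]$. We obtain $\gamma=o(1)$ and a solution of \eqref{Qnif} whose clock satisfies $\Theta_j(\gamma,s)=0$ for $j\le m-2$.

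\noindent\textit{Step 3. The truncation is inactive.} Let $\bar\tau\le\delta$ be maximal such that $s=\hat s$ on $[0,\bar\tau]$ and all points of $(0,\bar\tau)$ are regular. By Theorem~\ref{th:iso}(ii), $\bar\tau>0$. For $\tau=\delta-r\in(0,\bar\tau]$ with $r>0$, and $\ell=\min(r,\tau)$, equations \eqref{front} and \eqref{rep} give
\begin{equation}\label{ex}
D^\ell+X(P)=(1+o(1))r^{m-1},\qquad u(P)-\kappa+B^\ell-\p_xX(P)=O(r^{m-2}),
\end{equation}
where the terms in $X$ are omitted when $r<\delta/2$. For $r\ge\delta/2$ this follows from \eqref{Hd}. For $r<\delta/2$ it follows from Taylor's formula for $\hat H_{2r}$ at $\hat P(\delta)$. Indeed, the derivatives in $x$ of order at most $m-2$ are $O(r^\infty)$, the next one is given by \eqref{Theta}, and the higher ones are bounded.

Suppose $\bar\tau<\delta$. We have
\[
X(P)\le\tfrac32\Phi(\Lambda-x_\gamma,s),\qquad-\p_xX(P)\ge\tfrac12\Psi(\Lambda-x_\gamma,s)-O(\delta^\infty).
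\]
If $\bar\tau$ were singular, then $u(P)=\kappa$ there. The second relation in \eqref{ex}, with \eqref{DB} and \eqref{mills}, would give $D^\ell+X(P)=o(r^{m-1})$, against the first relation. So $\bar\tau$ is regular.

Next, \eqref{ex} and Lemma~\ref{lem:clock} with $\ell_i=2r_i^{m-1}/c_0$ bound the increment of $s$ on $I_i\cap[\ell_0,\bar\tau]$ by $Cr_i^m$. For $\tau\le\min(\ell_0,\bar\tau)$, the inequalities
\[
\tfrac12\Phi(\Lambda-x_\gamma,s)-O(\delta^\infty)\le X(P)\le2\delta^{m-1}
\]
give $s\le C\delta^{2m-2}\le C\delta^m$. So all increments are strictly below the truncation levels, and $s=\hat s$ slightly beyond $\bar\tau$. This contradicts maximality.

Hence $\bar\tau=\delta$ and $s(\delta)-s(\delta-r)\le Cr^m$, so $\delta$ is the first singular point. Up to a translation and a dilation of $x$, the function $\hat H_0(\cdot,s(\delta))$ is the function $F$ of this blow-up. By Step 2 and \eqref{Theta}, it vanishes exactly to order $m-1$. The type is therefore (P$_m$). \qed

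\section{Infinitely many avalanches in finite time}\label{sec:zeno}

We prove Theorem~\ref{th:iso}(iii), so $\Delta=1$ and $V_F<0$. We replace the heat frame by
\[
x=\tau+(V_F-v)/b,\qquad s=at/b^2,\qquad u=bn .
\]
The threshold is now at $x=\tau$ and the reset at $x=\tau+1$. Away from them, at regular times,
\[
u_s=u_{xx}+(\beta u)_x,\qquad\beta=\beta_0+\beta_1(x-\tau),\qquad\beta_0=b|V_F|/a,\quad\beta_1=b^2/a .
\]
We measure the deviation from the plateau state of \cite{CR} by
\[
Y(x)=\int_x^\infty\big(u-\ind_{(\tau,\tau+1)}\big)\quad\text{for }x>\tau,\qquad Y(x)=0\quad\text{for }x\le\tau .
\]
A uniform density between the moving reset and threshold is also used in \cite{Bh}, for inhibitory networks.

Take $u^0=2\,\ind_{(\delta,2\delta)}+\ind_{(2\delta,1)}$, so that $Y^0=\min(x,2\delta-x)_+$, and consider any solution. By Theorem~\ref{th:iso}(i) and (ii), each bounded interval of $\tau$ contains finitely many blow-ups. At each of them $F(1)<0$ by Lemma~\ref{lem:basic}(ii), so every avalanche has length less than $1$. Below, constants do not depend on $\delta$, and $o(1)$ refers to $\delta\to0$.

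The idea is that time elapses only where the front meets $Y>0$, and that the positive part of $Y$ stays close to the integers.

\noindent\textit{Step 1. An inequality for $Y_+$.} At regular times we have $Y(\tau)=0$, $Y_x(\tau^+)=1$, $Y(\tau+1)>0$ and
\begin{equation}\label{Y}
Y_s=Y_{xx}-\beta u+\delta_{\tau+1}-\delta_\tau,\qquad u=\ind_{(\tau,\tau+1)}-Y_x .
\end{equation}
During an avalanche, \eqref{aval} shows that $Y$ does not change ahead of the front, and that the values erased by the front are $-M\le0$. So $Y_+$ is a continuous function of $(x,s)$. Let $\mathcal L=\p_{xx}+\beta_0\p_x$. Since $\beta u\ge\beta_0u$, and $Y_+=Y$ near both Dirac masses, Kato's inequality gives
\begin{equation}\label{kato}
(\p_s-\mathcal L)Y_+\le\delta_{\tau+1}-\delta_\tau-\beta_0\ind_{\{Y>0,\ x<\tau+1\}} .
\end{equation}
By continuity, this holds across blow-up times in the sense of distributions.

Put $s(\sigma)=0$ for $\sigma<0$. Let $\mu$ be the measure equal to $ds(\sigma)$ on $[0,\infty)$ and to $Y^0(\sigma+1)d\sigma$ on $[-1,0)$. With $\Gamma(z,h)=G(z+\beta_0h,h)$, \eqref{kato} implies
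\begin{equation}\label{Ybar}
Y_+(x,s)\le\bar Y(x,s):=\int\Gamma\big(x-\sigma-1,s-s(\sigma)\big)\mu(d\sigma).
\end{equation}

\noindent\textit{Step 2. The lifespan is finite.} Let $Z=\sum_{j\in\mathbb Z}Y_+(\cdot+j)$. The Dirac masses cancel in this sum, because $\Delta=1$. So $Z_s\le\mathcal LZ$ on $\R/\mathbb Z$.

Consider a regular time. If $x\in(\tau,\tau+1)$ and $Y(x)\le0$, then $Z(x)<Z(\tau)$, since $Y$ is strictly decreasing on $[\tau+1,\infty)$. Also $Y>0$ near both ends of $(\tau,\tau+1)$. So $Z_s\le\mathcal LZ-\beta_0$ near every maximum point of $Z$, and $\max Z$ decreases at rate at least $\beta_0$.

Write $\mathfrak m(\tau)=\int Y_+dx\le\delta^2$ and $S=s(\infty)$. After a further time $h\le1$, the heat kernel bound gives $\max Z\le C\mathfrak m/\sqrt h$. Since $Z\ge0$, the choice $h=\mathfrak m^{2/3}$ yields
\begin{equation}\label{life}
S-s(\tau)\le C\mathfrak m(\tau)^{2/3},\qquad\text{and in particular}\quad S\le C\delta^{4/3}.
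\end{equation}
Thus $T^*<\infty$, and $\mu$ has total mass $o(1)$.

\noindent\textit{Step 3. The recent past dominates.} Let $\lambda=4(\beta_0+\beta_1)$ and
\[
\chi=e^{\lambda x-\lambda^2s},\qquad A(\tau)=\int_{-1}^\tau e^{-\lambda(\tau-\sigma)}\mu(d\sigma).
\]
At regular times, \eqref{Y} gives
\[
\frac d{ds}\int Y\chi=\chi(\tau+1)-\chi(\tau)-\int_\tau^{\tau+1}\beta\chi-\int_\tau^\infty Y(\beta\chi)_x .
\]
The first integral on the right is at most $\frac14(\chi(\tau+1)-\chi(\tau))$. The second is at most $o(1)e^{\lambda\tau}$, by \eqref{Ybar}. So the derivative is at least $ce^{\lambda\tau}$. Avalanches do not decrease $\int Y\chi$. Therefore
\[
cA(\tau)\le\int_\tau^\infty\bar Y(x,s(\tau))\,e^{\lambda(x-\tau)}dx\le C\mu([\tau-\tfrac98,\tau])+o(1)A(\tau).
\]
The last inequality holds because the sources with $\sigma<\tau-\frac98$ lie at least $\frac18$ behind the front, and $S=o(1)$. The middle term also bounds $\mathfrak m(\tau)$. We conclude that
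\begin{equation}\label{memory}
A(\tau)+\mathfrak m(\tau)\le C\mu([\tau-\tfrac98,\tau]).
\end{equation}

\noindent\textit{Step 4. The induction.} For $k\ge-1$ let $d_k=\mu([k-\frac12,k+\frac12])$. Set $e_0=2\delta$ and $e_{k+1}=e_k+2d_k^{2/5}$. We claim that, for small $\delta$ and all $k\ge0$,
\begin{equation}\label{ind}
e_k\le\tfrac14,\qquad\mu([k-1+e_k,\,k-e_k])=0 .
\end{equation}
This is true for $k=0$. Assume it up to the index $k$. Then \eqref{memory} at $\tau=j+\frac12$ and \eqref{life} give, for $0\le j\le k$,
\begin{equation}\label{dk}
d_{j-i}\le Ce^{\lambda i}d_j\quad(0\le i\le j+1),\qquad S_j:=S-s(j+\tfrac12)\le Cd_j^{2/3}.
\end{equation}
In particular $d_k>0$, because $d_{-1}=\delta^2$. With $S_{-1}=S$ we have $S_{j-1}-S_j=d_j\ge cS_j^{3/2}$. So $S_j^{-1/2}$ increases by at least a constant at each step, and $S_j\le C(j+2)^{-2}$. H\"older's inequality on dyadic blocks gives
\[
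\sum_{j=0}^kd_j^{2/5}\le C\sum_{i\ge0}2^{3i/5}\min(S,4^{-i})^{2/5}=o(1),
\]
uniformly in $k$. Hence $e_{k+1}\le\frac14$.

Suppose that $s$ is not constant on $I=[k+e_{k+1},\,k+1-e_{k+1}]$. Since $k+\frac12\in I$, there is a regular point $\tau'\in I$ with $d_k/2\le s(\tau')-s(k-\frac12)\le2d_k$. Consider the cylinder
\[
|x-\tau'|\le\sqrt{d_k},\qquad s(k-\tfrac12)\le s\le s(\tau').
\]
By \eqref{ind}, the reset point lies to the right of it at all times $s>s(k-\frac12)$. We use Caffarelli's non-degeneracy argument \cite{Ca}. By \eqref{kato}, the function
\[
Y_+-\frac{\beta_0}8(x-\tau')^2-\frac{\beta_0}2\big(s(\tau')-s\big)
\]
is a subsolution for $\p_s-\mathcal L$ in the part of the cylinder where $Y>0$. It is positive just to the right of $\tau'$ at time $s(\tau')$, since $Y_x=1$ on the front. So it is positive somewhere on the parabolic boundary of the cylinder, and $Y\ge cd_k$ at that point.

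We now bound $\bar Y$ in the cylinder. By \eqref{ind}, all sources lie at distance at least $d_k^{2/5}$ from it. By \eqref{dk}, those with $k-\frac72\le\sigma\le\tau'$ have total mass $O(d_k)$ and age $O(d_k)$. They contribute at most $C\exp(-cd_k^{-1/5})$. For $i\ge4$, those counted in $d_{k-i}$ lie at distance at least $i/2$, and contribute at most $Ce^{\lambda i-ci^2/S}d_k$. Altogether $\bar Y\le o(1)d_k$, uniformly in $k$. This contradicts \eqref{Ybar}, and \eqref{ind} is proved.

Thus every interval $[k+\frac14,k+\frac34]$, $k\ge0$, lies in an avalanche. These avalanches are distinct, because each has length less than $1$. They all occur before the finite time $T^*$. \qed

\section{Conclusions and discussion}

After the initial time, every solution of \eqref{Qnif} is a locally finite succession of classical solutions and of avalanches obeying the minimal jump rule. Each blow-up begins with the density at the threshold equal to $1/b$. The profile next to the threshold determines the blow-up rate, and decides whether part of the network synchronizes. For $V_F<0$, accumulation at a positive physical time is possible exactly when $b=V_F-V_R$.

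We leave three questions open. First, we have not decided whether accumulation at $T^*$ can occur when $b=V_F-V_R$ and $V_F\ge0$. Second, the examples of type (P$_m$) require tuned data, which suggests that for generic data all blow-ups follow the $\log\log$ law; we have not proved this. Third, our argument gives no bound on the number of blow-ups per unit time in terms of the parameters.

\end{document}
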